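\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exponential stability for the kinetic Fokker-Planck equation:\\
a short proof by a damped oscillator energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arnold and Toshpulatov on exponential
convergence in a Hessian-weighted $H^1$-norm for the kinetic Fokker-Planck
equation, with all of its explicit rates and their sharpness for quadratic
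potentials. The velocity gradient of a solution obeys a damped oscillator
equation. One energy estimate for this oscillator and one use of Young's
inequality cover every case. No Lyapunov matrix inequality, hypoelliptic
regularization or propagator norm is needed. The same estimate doubles the
admissible range of the parameter $\tau$ that measures the third derivatives of
the potential, and it improves the underdamped rate $\nu-\tau$ to $\nu-\tau/2$,
where $\nu$ is the friction.
\end{abstract}

\begin{small}
\noindent\textbf{Keywords:} Fokker-Planck equation, hypocoercivity, damped
oscillator, sharp decay rates.\\
\textbf{2020 Mathematics Subject Classification:} 35Q84, 35B40, 82C40.
\end{small}
\tableofcontents

\section{Introduction}

Our subject is the convergence to equilibrium for the kinetic Fokker-Planck
equation
\begin{equation}\label{KFP}
\partial_t f+v\cdot\nabla_x f-\nabla_x V\cdot\nabla_v f
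=\nu\,\mathrm{div}_v(vf)+\sigma\Delta_v f,\qquad x,v\in\R^n,\ t>0,
\end{equation}
with constants $\nu,\sigma>0$ and an initial datum $f_0$ of integral one. It
governs the law of a Langevin particle in a confining potential
$V\in C^\infty(\R^n)$, which is assumed to be bounded below. The equilibrium is
the probability measure
\[
d\mu=f_\infty\,dxdv,\qquad f_\infty=c_Ve^{-\frac\nu\sigma[V(x)+|v|^2/2]}.
\]
The function $h:=f/f_\infty-1$ has $\mu$-mean zero and solves
\begin{equation}\label{h}
\partial_th=Lh,\qquad
L:=\sigma\Delta_v-\nu v\cdot\nabla_v-v\cdot\nabla_x+\nabla_xV\cdot\nabla_v .
\end{equation}
For each datum $h_0\in L^2(\mu)$, \eqref{h} has exactly one distributional
solution $h\in C([0,\infty);\mathcal D')$ with
$h\in L^\infty(0,T;L^2(\mu))$ and $\nabla_vh\in L^2(0,T;L^2(\mu))$ for all $T$.
This is \cite[Theorem 6]{Vil}, after rescaling to $\nu=\sigma=1$, and we always
mean this solution.

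Algebraic convergence rates were obtained by Desvillettes and Villani \cite{DV},
and exponential rates by H\'erau and Nier \cite{HN}. Villani \cite{Vil} proved
decay in $H^1(\mu)$ by means of a functional with a mixed term
$\nabla_xh\cdot\nabla_vh$, a device found earlier in \cite{Tal}. Baudoin
\cite{Bau} gave a pointwise version of this method. For decay in $L^2(\mu)$ see
\cite{DMS}, and \cite{CLW,FLL} for rates of optimal order of magnitude. Arnold
and Erb \cite{AE} obtained sharp rates for linear drifts from Lyapunov matrix
inequalities, and perturbed quadratic potentials are treated in \cite{AE,AAS}.

Arnold and Toshpulatov \cite{AT} extended the last approach to unbounded
Hessians, with rates that are still sharp for quadratic $V$. Their main result
is Theorem \ref{Main} below, and theirs is the only earlier proof known to us.
It differentiates a Fisher information with a general weight matrix, establishes
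several matrix inequalities from characteristic polynomials of block matrices,
and then treats three regimes separately. Sharpness is deduced from a
hypoelliptic regularization theorem, the propagator norm identity of \cite{ASS},
and the Jordan form of the drift.

We start instead from the fact that $\nabla_vh$ solves a damped oscillator
equation whose stiffness is the Hessian of $V$. In its energy balance the
Hessian cancels from the cross term, and what is left is a \emph{constant}
multiple of a scalar product. Young's inequality therefore takes the place of
the matrix inequalities, and it gives the rate formula in all regimes at once.
Sharpness is read off from explicit solutions. The proof uses no result of
\cite{AT}. The Lyapunov functional, up to one free parameter, is nevertheless
theirs; see Remark \ref{credit}.

Section 2 states the results. Section 3 derives the oscillator equation,
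Section 4 estimates its energy, and Section 5 completes the proofs. The Appendix
justifies the computation for general solutions, a point left implicit in
\cite{AT}.

\section{Main results}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and the norm
of $L^2(\mu)$, also for vector and matrix fields. Let $H(x)$ be the Hessian of
$V$, and let $\alpha_0$ be the infimum over $x$ of its smallest eigenvalue. The
hypotheses are those of \cite{AT}.

\begin{assumption}\label{A1}
For some $C_{PI}>0$, every $g\in H^1(\mu)$ of mean zero satisfies
\begin{equation}\label{PI}
C_{PI}\|g\|^2\le\|\nabla_xg\|^2+\|\nabla_vg\|^2 .
\end{equation}
\end{assumption}

\begin{assumption}\label{A2}
For some $c\in\R$ and $\tau\in[0,\nu)$, and all $x,z_0,\dots,z_n\in\R^n$,
\begin{equation}\label{cond}
\sum_{i=1}^nz_i^T(\partial_{x_i}H)z_0\le
\nu\sum_{i=1}^nz_i^T(H+cI)z_i+\frac{\tau\nu}{2\sigma}\,z_0^T(H+cI)z_0 .
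\end{equation}
\end{assumption}

Inequality \eqref{cond} says that the block matrix of \cite[Assumption 2.2]{AT}
is non-negative on the vector $(z_1,\dots,z_n,z_0)$. Taking $z_0=0$ shows
$c+\alpha_0\ge0$. The distance to equilibrium is measured by
\[
\N(h):=\|h\|^2+\|\nabla_xh\|^2+\ip{\nabla_vh}{(H+(1-\alpha_0)I)\nabla_vh}.
\]
It is finite exactly when $h\in H^1(\mu)$ and
$\ip{\nabla_vh}{H\nabla_vh}<\infty$.

\begin{theorem}[{\cite[Theorem 2.3]{AT}}]\label{Main}
Under Assumptions \ref{A1} and \ref{A2} there are explicit constants
$C,\lambda>0$ such that every solution with $\N(h_0)<\infty$ satisfies
\begin{equation}\label{decay}
\N(h(t))\le Ce^{-2\lambda t}\N(h_0),\qquad t\ge0 .
\end{equation}
With $\theta:=\nu-\tau$, the rate is as follows.
\begin{enumerate}
\item[(a)] If $\alpha_0>\frac{\nu^2}4$ and $c\le-\frac{\nu^2}4$, then
$2\lambda=\theta$.
\item[(b)] If $c=-\alpha_0=-\frac{\nu^2}4$, then $2\lambda=\theta-\varepsilon$
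for any $\varepsilon\in(0,\theta)$.
\item[(c)] If $c>-\frac{\nu^2}4$ and $c+2\alpha_0>\frac{\nu^2}4$, then $\lambda$
is given by \eqref{rate} with $w=c+\alpha_0$ and
$B=\frac{c+\nu^2/4}{\sqrt{c+\alpha_0}}$.
\item[(d)] If $c>-\frac{\nu^2}4$ and $c+2\alpha_0\le\frac{\nu^2}4$, then
$\lambda$ is given by \eqref{rate} with $w=\frac{\nu^2}4-\alpha_0$ and
$B=\sqrt{\nu^2-4\alpha_0}$.
\end{enumerate}
Here
\begin{equation}\label{rate}
2\lambda=\frac{\theta-B\big(\sqrt{1+s_*^2}-s_*\big)}{1+ABs_*},\qquad
A=\frac{1+\frac{\nu^2}4+w+\sqrt{(\frac{\nu^2}4+w-1)^2+\nu^2}}{2\sigma C_{PI}},
\end{equation}
where $s_*=0$ if $\theta\ge A^{-1}+B$, and otherwise
\begin{equation}\label{sstar}
s_*=\begin{cases}
\frac{A^2B^2-1}{2AB}&\text{if }\theta A=2,\\[3pt]
\frac1\theta\Big[\big|\frac{\theta A-1}{\theta A-2}\big|
\sqrt{B^2+2\theta A^{-1}-\theta^2}-\frac{B}{\theta A-2}\Big]
&\text{if }\theta A\ne2 .
\end{cases}
\end{equation}
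\begin{enumerate}
\item[(e)] If $V$ is a quadratic polynomial with $H>0$, then both assumptions
hold, with $\tau=0$ and $c=-\alpha_0$, and (c) does not occur. The rates in (a)
and (d) are sharp. In (d) one has $\nu\ge A^{-1}+B$, so that
$2\lambda=\nu-\sqrt{\nu^2-4\alpha_0}$. In (b), \eqref{decay} fails for
$2\lambda=\nu$.
\end{enumerate}
\end{theorem}

In \cite{AT} the pair $(A,s_*)$ is called $(A_1,s_1)$ in case (c) and
$(A_2,s_2)$ in case (d). We obtain all cases from the following estimate. For
Theorem \ref{Main} alone, the reader may put $\beta=\nu/2$ throughout.

\begin{proposition}\label{prop}
Assume \eqref{PI}, and \eqref{cond} with some $\tau\ge0$. Fix
$\beta\in(0,\frac\nu2]$ and $w>0$ with $w\ge c+\alpha_0$. Let $\ell$ be the
larger eigenvalue of
$\left(\begin{smallmatrix}1&\beta\\ \beta&\beta^2+w\end{smallmatrix}\right)$,
and put
\[
\theta:=\min\{2\beta,\,2\nu-2\beta-\tau\},\qquad
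a:=w-\alpha_0+\beta(\nu-\beta),\qquad
A:=\frac{\ell}{\sigma C_{PI}},\qquad B:=\frac{|a|}{\sqrt w}.
\]
If $s\ge0$ and
\[
\Lambda(s):=\frac{\theta-B\big(\sqrt{1+s^2}-s\big)}{1+ABs}>0,
\]
then \eqref{decay} holds with $2\lambda=\Lambda(s)$ and
$C=(1+C_{PI}^{-1})(1+ABs)\,\ell^2/w$.
\end{proposition}

Other values of the parameters give more than Theorem \ref{Main}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Estimate \eqref{decay} still holds, with some $\lambda>0$, if
$\tau<\nu$ is relaxed to $\tau<2\nu$ in Assumption \ref{A2}.
\item[(ii)] In cases (a) and (b) with $\tau>0$, it holds with
$2\lambda=\nu-\frac\tau2$.
\item[(iii)] In case (b) with $\tau=0$, one has
$\N(h(t))\le C(1+t)^2e^{-\nu t}\N(h_0)$.
\end{enumerate}
\end{corollary}

Bound (iii) is left open after \cite[Proposition 2.5]{AT}. It concerns a linear
drift, for which the sharp decay of the Fisher information is the subject of
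\cite{AEW}.

\begin{remark}\label{credit}
For $\beta=\nu/2$ the energy \eqref{E} below is one quarter of the functional
$S$ of \cite{AT}, with the square completed as in Section 5.1 there. Adding a
multiple of $\|h\|^2$, and the parameter values in (a), (c), (d), are also taken
from \cite{AT}. The substitution leading to \eqref{system} is the usual one for
damped wave equations. Testing sharpness on explicit solutions goes back to
\cite[Section 6]{AE}, as noted in \cite{AT}. The Hermite truncation in the
Appendix is classical; see \cite{AHN,BF} for recent uses.
\end{remark}

\section{The velocity gradient as a damped oscillator}

Let $\mathcal S$ be the space spanned by the constants and by the polynomials in
$v$ with coefficients in $C_c^\infty(\R^n_x)$. Up to inequality \eqref{Phi} we
take $h\in\mathcal S$ of mean zero, and time derivatives are derivatives in the
direction $\partial_th=Lh$. All integrations by parts are then legitimate.

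The adjoints of the gradients in $L^2(\mu)$ are
$\nabla_v^*=-\mathrm{div}_v+\frac\nu\sigma v\,\cdot$ and
$\nabla_x^*=-\mathrm{div}_x+\frac\nu\sigma\nabla_xV\cdot$. Hence
$L=-\sigma\nabla_v^*\nabla_v+\frac\sigma\nu(\nabla_x^*\nabla_v-\nabla_v^*\nabla_x)$,
that is,
\begin{equation}\label{weak}
\ip{Lg}{\varphi}=-\sigma\ip{\nabla_vg}{\nabla_v\varphi}
+\frac\sigma\nu\big(\ip{\nabla_vg}{\nabla_x\varphi}
-\ip{\nabla_xg}{\nabla_v\varphi}\big).
\end{equation}
In particular $\ip{Lg}{g}=-\sigma\|\nabla_vg\|^2$.

Put $q:=\nabla_vh$ and let $D:=\partial_t-L$ act componentwise. Differentiating
\eqref{h} in $v$ and in $x$ gives $Dq=-\nabla_xh-\nu q$ and $D\nabla_xh=Hq$.
Thus
\[
D^2q+\nu Dq+Hq=0 .
\]
This is an oscillator with friction $\nu$ and stiffness $H$. In terms of $q$ and
$p:=\nabla_xh+\beta q$ it reads
\begin{equation}\label{system}
Dq=-p-(\nu-\beta)q,\qquad Dp=Wq-aq-\beta p,
\end{equation}
where $W:=H+(w-\alpha_0)I$, and $\beta,w,a$ are as in Proposition \ref{prop}.
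The conditions on $w$ give $W\ge wI>0$ and $W\ge H+cI$.

\section{The choice of the energy}

The natural functional for \eqref{system} is kinetic plus potential energy,
\begin{equation}\label{E}
E:=\|p\|^2+\ip q{Wq}.
\end{equation}

\begin{lemma}\label{energy}
$\displaystyle\frac{dE}{dt}\le-\theta E-2a\ip pq-2\sigma\|\nabla_vp\|^2$.
\end{lemma}

\begin{proof}
Insert $\partial_t=L+D$ and \eqref{system}. The terms $\pm2\ip p{Wq}$ cancel, so
\[
\frac{dE}{dt}=-2\sigma\|\nabla_vp\|^2+2\ip{Lq}{Wq}
-2\beta\|p\|^2-2(\nu-\beta)\ip q{Wq}-2a\ip pq .
\]
Apply \eqref{weak} componentwise with $g=q$ and $\varphi=Wq$. The terms
containing $\partial_{x_i}q$ cancel because $W$ is symmetric. This leaves
\[
\ip{Lq}{Wq}=\frac\sigma\nu\sum_{i=1}^n
\Big(\ip{\partial_{v_i}q}{(\partial_{x_i}H)q}
-\nu\ip{\partial_{v_i}q}{W\partial_{v_i}q}\Big)\le\frac\tau2\ip q{Wq},
\]
by \eqref{cond} with $z_0=q$, $z_i=\partial_{v_i}q$, and by $H+cI\le W$.
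\end{proof}

\begin{lemma}\label{equiv}
The quantity $G:=\N(h)-\|h\|^2$ satisfies $\frac w\ell G\le E\le\ell G$.
\end{lemma}

\begin{proof}
With $R:=\ip q{(H-\alpha_0I)q}\ge0$ we have
\[
G=\|\nabla_xh\|^2+\|q\|^2+R,\qquad E=\|\nabla_xh+\beta q\|^2+w\|q\|^2+R .
\]
The first two terms of $E$ are the quadratic form of the $2\times2$ matrix in
Proposition \ref{prop}. That matrix has determinant $w$ and a diagonal entry
$1$, so its eigenvalues $w/\ell$ and $\ell$ satisfy $w/\ell\le1\le\ell$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}

Let $\kappa:=\sqrt{1+s^2}-s$, so that $\kappa^{-1}=\kappa+2s$. Young's
inequality and $W\ge wI$ give
\[
2|a\ip pq|\le B\big(\kappa\|p\|^2+\kappa^{-1}w\|q\|^2\big)
\le B\kappa E+2Bsw\|q\|^2 .
\]
Since $\frac d{dt}\|h\|^2=-2\sigma\|q\|^2$, the last term is compensated by
passing to $\Phi:=E+\frac{Bsw}\sigma\|h\|^2$. By \eqref{PI} and Lemma
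\ref{equiv} we have $\|h\|^2\le G/C_{PI}\le\sigma AE/w$, and so
$E\le\Phi\le(1+ABs)E$. Lemma \ref{energy} now yields
\begin{equation}\label{Phi}
\frac{d\Phi}{dt}+2\sigma\|\nabla_vp\|^2\le-(\theta-B\kappa)E\le-\Lambda(s)\,\Phi .
\end{equation}
The same bounds give $\N\le(1+C_{PI}^{-1})\frac\ell w\Phi$ and
$\Phi\le(1+ABs)\ell\,\N$. The proposition follows from Gr\"onwall's lemma,
applied to the approximate solutions of the Appendix.\qed

\subsection{Proof of Theorem \ref{Main}}

\subsubsection*{Cases (a)--(d):}
These cases are exhaustive because $c+\alpha_0\ge0$. We use Proposition
\ref{prop} with $\beta=\nu/2$. Then $\theta=\nu-\tau$, the constant $A$ is the
one in \eqref{rate}, and $B=|w-\alpha_0+\frac{\nu^2}4|/\sqrt w$. Choose $w$ and
$s$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
w&\alpha_0-\frac{\nu^2}4&\varepsilon^2&c+\alpha_0&\frac{\nu^2}4-\alpha_0\\
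s&0&0&s_*&s_*\\ \hline
B&0&\varepsilon&(c+\frac{\nu^2}4)/\sqrt{c+\alpha_0}&\sqrt{\nu^2-4\alpha_0}
\end{array}
\]
In each column the hypotheses of the case give $w>0$ and $w\ge c+\alpha_0$, and
$\Lambda(s)$ is the asserted value of $2\lambda$.

It remains to check that $s_*\ge0$ and $\Lambda(s_*)>0$. This is clear if
$\theta\ge A^{-1}+B$. Otherwise $k:=\theta A-1$ and $m:=AB>0$ satisfy $-1<k<m$,
and \eqref{sstar} reads
\[
s_*=\frac m{1-k^2}+\frac{|k|\sqrt{m^2+1-k^2}}{|1-k^2|}\quad(k\ne1),\qquad
s_*=\frac{m^2-1}{2m}\quad(k=1).
\]
If $|k|<1$, then $0<m\le(1-k^2)s_*<2(1+k)s_*$. If $k\ge1$, then $s_*$ is the
positive root of $(k^2-1)s^2+2ms=m^2-k^2$. This equation says
$(m-s)^2=k^2(1+s^2)$, so $m\le s_*+k\sqrt{1+s_*^2}$. In both cases $s_*>0$ and
$m<(1+k)(\sqrt{1+s_*^2}+s_*)$, which means $\Lambda(s_*)>0$.

\subsubsection*{Case (e):}
Now $\mu$ is Gaussian, so \eqref{PI} holds. As $H$ is constant, \eqref{cond}
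holds with $\tau=0$ and $c=-\alpha_0$. The two conditions in (c) then contradict
each other.

Let $H\psi=\alpha_0\psi$ with $|\psi|=1$, and let $y(t)$ be a real solution of
$\ddot y+\nu\dot y+\alpha_0y=0$. Substitution shows that
\[
f(t,x,v):=f_\infty\big(x-y(t)\psi,\;v-\dot y(t)\psi\big)
\]
solves \eqref{KFP}. Here $h+1$ is the exponential of an affine function of
$(x,v)$. Hence $\N(h(t))$ is locally bounded in $t$, and
\[
\N(h(t))\ge\|h(t)\|^2=e^{\frac\nu\sigma(\alpha_0y^2+\dot y^2)}-1
\ge\frac{\nu\alpha_0}\sigma\,y(t)^2 .
\]
So \eqref{decay} forces $y(t)=\mathcal O(e^{-\lambda t})$. In cases (a), (b),
(d) take, respectively,
\[
y=e^{-\nu t/2}\cos\big(t\sqrt{\alpha_0-\nu^2/4}\big),\qquad
y=te^{-\nu t/2},\qquad y=e^{-(\nu-B)t/2}.
\]
We find that \eqref{decay} requires $2\lambda\le\nu$, $2\lambda<\nu$ and
$2\lambda\le\nu-B$, respectively.

Finally, in case (d) every $\Lambda(s)$ with $s\ge0$ is positive, and is
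therefore a valid rate by Proposition \ref{prop}. Thus
$\Lambda(s)\le\nu-B=\Lambda(0)$, and $0\ge\Lambda'(0)=B\big(1-A(\nu-B)\big)$.
This is the inequality $\nu\ge A^{-1}+B$.\qed

\subsection{Proof of Corollary \ref{cor}}

For (i) and (ii) take $\beta=\frac\nu2-\frac\tau4$ in Proposition \ref{prop}, so
that $\theta=\nu-\frac\tau2>0$. For any admissible $w$ we have $\Lambda(s)>0$
when $s$ is large, which proves (i). In (ii) the value
$w=\alpha_0-\frac{\nu^2}4+\frac{\tau^2}{16}$ is admissible and gives $B=0$. For
(iii), column (b) of the table gives
$\N(h(t))\le C'\varepsilon^{-2}e^{-(\nu-\varepsilon)t}\N(h_0)$ with $C'$
independent of $\varepsilon\in(0,\nu)$. Choose $\varepsilon=\nu/(2+\nu t)$.\qed

\section{Appendix: Approximation of the solution}

The flow of \eqref{h} does not preserve $\mathcal S$. Its Hermite truncations
do, and the spare term $2\sigma\|\nabla_vp\|^2$ in \eqref{Phi} absorbs the
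truncation error.

\subsubsection*{Step 1, truncation:}
Expand in the Hermite polynomials of the Gaussian $v$-marginal of $\mu$. Let
$P_j$ be the orthogonal projection onto total degree $j$, and let
$\Pi_K:=P_0+\dots+P_K$ for $K\ge1$. The operator $\nabla_v$ lowers the degree by
one, $\nabla_v^*$ raises it by one, and operations in $x$ preserve it. In
particular $\N(g)=\sum_j\N(P_jg)$, so $\N(\Pi_Kg-g)\to0$ whenever
$\N(g)<\infty$. Cutting off and mollifying the coefficients of $\Pi_Kh_0$ in
$x$, and subtracting the mean, we get $h_0^K\in\Pi_K\mathcal S$ of mean zero
with $\N(h_0^K-h_0)\to0$.

Consider $\partial_th^K=\Pi_KLh^K$ with $h^K(0)=h_0^K$. For the vector $U$ of
Hermite coefficients this is a system
$\partial_tU+\sum_iT_i\partial_{x_i}U=M(x)U$, with constant symmetric matrices
$T_i=\Pi_Kv_i\Pi_K$ and a smooth matrix $M$. For $C_c^\infty$ data, such a
symmetric hyperbolic system has a global smooth solution whose support spreads
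at finite speed \cite[Chapter 2]{Rau}. The speed depends only on the $T_i$, so
the growth of $M$ is irrelevant. Since constant functions are stationary,
$h^K(t)\in\Pi_K\mathcal S$ for all $t$.

\subsubsection*{Step 2, the truncation error:}
Form $p$ and $q$ from $h^K$. As $q$ has degree at most $K-1$, we have
$\hat p:=P_Kp=\nabla_xP_Kh^K$, and
\[
\partial_th^K=Lh^K+r,\qquad r:=-P_{K+1}Lh^K=\frac\sigma\nu\nabla_v^*\hat p .
\]
Both $r$ and $\nabla_xr$ have pure degree $K+1$, and $\nabla_vr$ has pure degree
$K$. So the mean of $h^K$ stays zero, and the only contribution of $r$ to
$d\Phi/dt$ is
\[
2\beta\ip{\hat p}{\nabla_vr}=\frac{2\beta\sigma}\nu\|\nabla_v^*\hat p\|^2
\le\sigma\|\nabla_v^*\hat p\|^2
=\nu\|\hat p\|^2+\sigma\sum_{i,j}\ip{\partial_{v_i}\hat p_j}{\partial_{v_j}\hat p_i}
\le2\sigma\|\nabla_vp\|^2 .
\]
Here we used $\beta\le\frac\nu2$, then
$[\partial_{v_i},\partial_{v_j}^*]=\frac\nu\sigma\delta_{ij}$, and finally the
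Cauchy--Schwarz inequality together with
$\nu K\|\hat p\|^2=\sigma\|\nabla_v\hat p\|^2\le\sigma\|\nabla_vp\|^2$. By
\eqref{Phi}, $\frac d{dt}\Phi(h^K)\le-\Lambda(s)\Phi(h^K)$. Hence $h^K$
satisfies \eqref{decay} with the constants of Proposition \ref{prop}.

\subsubsection*{Step 3, the limit:}
For $\varphi\in C_c^\infty(\R^{2n})$ we have
$\frac d{dt}\ip{h^K}\varphi=\ip{Lh^K}{\Pi_K\varphi}$. The right hand side of
\eqref{weak} is a bounded bilinear form on $H^1(\mu)$, and
$\Pi_K\varphi\to\varphi$ in $H^1(\mu)$. So these derivatives are bounded
uniformly in $K$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of
$h^K(t)$ converges for every $t$, weakly for the Hilbert norm $\N^{1/2}$. The
limit is weakly continuous in $t$, bounded in $H^1(\mu)$, and solves \eqref{h}
in distributions with datum $h_0$. By uniqueness it equals $h$, and
\eqref{decay} follows from the weak lower semicontinuity of $\N$.\qed

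\end{document}
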